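\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ph}{{\rm ph}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}

\title{\bf Complete Photon and Graviton Time Delays\\ in Einstein--Maxwell Effective Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the high-frequency time delay of photons and gravitons in Einstein--Maxwell effective field theory, including the backreaction of the probe. The result holds to first order in all parity-even four-derivative couplings, on a general background, in any dimension $D\ge4$. For Reissner--Nordstr\"om black holes we diagonalise the delay to all orders in the mass and charge. The ultra-relativistic limit gives the complete delays on charged shockwaves. In four dimensions this supplies the missing contribution of $R^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}$ and proves the conjecture of Grojean, Jiang and Vuong that the probe backreaction vanishes for the Weyl coupling. For $D\ge5$ we show that the black hole Weak Gravity Conjecture holds at this order if and only if, in the extremal throat, the scalar photon--graviton wave is slower than the tensor graviton.
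\end{abstract}

\section{Introduction}

The requirement that signals do not arrive too early restricts the couplings of an effective field theory (EFT). Without gravity, \emph{Adams et al.}~\cite{Adams} showed that subluminal propagation on classical backgrounds fixes the signs of the leading photon self-interactions. With gravity, a field redefinition can change the light cone, so it is natural to study the time delay in a scattering process instead. \emph{Camanho et al.}~\cite{CEMZ} computed this delay for photons and gravitons crossing a neutral shockwave. Later work treated neutral black holes and examined which causality criterion should be imposed~\cite{PapalloReall,deRhamTolley,CdRMT,Bucciotti}.

Neutral backgrounds are blind to the $F^4$ operators, which enter the black hole Weak Gravity Conjecture (WGC)~\cite{AMNV,KMP}. \emph{Cremonini et al.}~\cite{CMT,CMMR} therefore considered charged shockwaves~\cite{LoustoSanchez} in four and five dimensions, treating the photon as a test field on the uncorrected geometry. \emph{Grojean, Jiang and Vuong}~\cite{GJV} then showed that two more effects are needed for a result that does not depend on the operator basis. One is the EFT correction to the shockwave metric. The other is the metric perturbation that the probe itself produces.

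The calculation of Ref.~\cite{GJV} concerns photons in four dimensions, in a limit where the mass and charge go to zero as the boost grows. It is complete only when the coefficient $c_6$ of $R^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}$ vanishes, in which case the theory is equivalent to one with $F^4$ couplings alone. The probe backreaction for $c_6\neq0$ was left open, with the conjecture that it cancels when the Riemann tensor is replaced by the Weyl tensor. A recent analysis at finite charge~\cite{CremoniniMoezzi} treats nonlinear electrodynamics without gravity. One-loop eikonal phases for the $c_6$ operator, including that of a graviton passing a charged source, were obtained in Ref.~\cite{AHBDT}. The coupled perturbations of four-dimensional charged black holes have been studied for their quasinormal modes~\cite{BoyceSantos,Stashko}.

In this work we solve the coupled photon--graviton problem at high frequency for all the couplings and every $D\ge4$. The results are the following.
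\begin{itemize}
\item On a general background, the EFT time delay is the integral of an explicit local matrix along a null geodesic, Eqs.~\eqref{master}--\eqref{Qgr}.
\item On a Reissner--Nordstr\"om (RN) background, its eigenvalues are given by Eq.~\eqref{eigen}, with no expansion in the mass or the charge.
\item On charged shockwaves, the delays of all polarisations are given by Eq.~\eqref{shockD}. The four-dimensional case, Eq.~\eqref{shock4}, completes the result of Ref.~\cite{GJV} and proves its conjecture.
\item For $D\ge5$, the correction to the extremal mass--charge ratio is a positive multiple of the difference of two propagation speeds in the throat, Eq.~\eqref{WGCspeed}.
\end{itemize}

The method combines two known ingredients. The first is an operator basis with second-order field equations, built from the Gauss--Bonnet and Horndeski~\cite{Horndeski} terms; the principal parts of such equations were studied in Refs.~\cite{RTW,DaviesReall}. The second is the conversion of photons into gravitons in a background field~\cite{Gertsenshtein,Gerlach,Dolan}. Conversion causes no delay by itself, but it interferes with the EFT mixing term. This interference survives in the shockwave limit, even though the conversion probability tends to zero there.

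Section~\ref{sec:review} fixes the operator basis and recalls the corrected black hole. Section~\ref{sec:waves} derives the general formula. Section~\ref{sec:delays} applies it to black holes, shockwaves and the extremal throat, and Section~\ref{sec:concl} concludes.

\section{Review: Charged black holes in $D$-dimensional Einstein--Maxwell EFT}
\label{sec:review}

This section collects known results~\cite{KMP,CLR} in the form that we need. We write $D=n+2$, use mostly-plus signature, and define $[\nabla_\rho,\nabla_\sigma]v^\mu=R^\mu{}_{\nu\rho\sigma}v^\nu$.

\subsection{Four-derivative interactions and a second-order basis}

In the notation of Ref.~\cite{GJV}, the Lagrangian is
\begin{align}
\mathcal L={}&\frac{R}{2\kappa^2}-\frac14F^2+c_1R^2+c_2R_{\mu\nu}R^{\mu\nu}+c_3R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}+c_4RF^2+c_5R^{\mu\nu}F_{\mu\rho}F_\nu{}^\rho\nonumber\\
&+c_6R^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}+c_7(F^2)^2+\tilde c_7\big[4\tr F^4-2(F^2)^2\big]\,,\label{Lgen}
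\end{align}
with $F^2=F_{\mu\nu}F^{\mu\nu}$ and $\tr F^4=F_\mu{}^\nu F_\nu{}^\rho F_\rho{}^\sigma F_\sigma{}^\mu$. For $D=4$ the last bracket equals $(F_{\mu\nu}\tilde F^{\mu\nu})^2$. The two $(\nabla F)^2$ operators of Ref.~\cite{GJV} are included by substituting $c_5\to c_5-(2c_8+c_9)$ and $c_6\to c_6+\frac12(2c_8+c_9)$. We do not consider parity-odd or Chern--Simons terms.

Let $\delta_p\equiv\delta^{\mu_1\cdots\mu_p}_{\nu_1\cdots\nu_p}=\det(\delta^{\mu_i}_{\nu_j})$. The Gauss--Bonnet and Horndeski terms are
\begin{align}
\cG&=\tfrac14\delta_4\,R_{\mu_1\mu_2}{}^{\nu_1\nu_2}R_{\mu_3\mu_4}{}^{\nu_3\nu_4}=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2\,,\\
\cH&=\tfrac14\delta_4\,F_{\mu_1\mu_2}F^{\nu_1\nu_2}R_{\mu_3\mu_4}{}^{\nu_3\nu_4}=R^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}-4R^{\mu\nu}F_{\mu\rho}F_\nu{}^\rho+RF^2\,.
\end{align}
We complete the $c_3$ and $c_6$ operators to $\cG$ and $\cH$. A redefinition of the metric then replaces each remaining Ricci tensor by its leading-order value, $R_{\mu\nu}=\kappa^2(F_{\mu\rho}F_\nu{}^\rho-\frac1{2n}g_{\mu\nu}F^2)$. The result is
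\begin{equation}
\mathcal L=\frac{R}{2\kappa^2}-\frac14F^2+\frac{\lambda}{\kappa^2}\,\cG+\beta\,\cH+\kappa^2\big[\eta_1(F^2)^2+\eta_2\tr F^4\big]\,.\label{L2}
\end{equation}
With $\eta\equiv4\eta_1+2\eta_2$, the new couplings are
\begin{align}
\lambda&=\kappa^2c_3\,,\qquad \beta=c_6\,,\qquad \eta_2=\frac{4\tilde c_7}{\kappa^2}+c_5+4c_6+\kappa^2(c_2+4c_3)\,,\nonumber\\
\eta&=\frac{4c_7}{\kappa^2}+\frac{2(n-1)}{n}(c_5+4c_6)+\frac{2(n-2)}{n}(c_4-c_6)\label{map}\\
&\quad+\frac{\kappa^2}{n^2}\Big[(2n^2-3n+2)(c_2+4c_3)+(n-2)^2(c_1-c_3)\Big]\,.\nonumber
\end{align}
All four have the dimension of length squared and are invariant under field redefinitions.

\paragraph{Independence of the basis.} On a solution of the two-derivative equations, the redefinition of the gauge field that removes $c_8,c_9$ vanishes, and the redefinition of the metric is quadratic in $F$. Its linearisation is then proportional to the background field and vanishes at infinity. Incoming and outgoing waves are unchanged, and so are the mass and charge. The theories \eqref{Lgen} and \eqref{L2} therefore have the same time delays, and we may compute in the second.

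\paragraph{Power counting.} We first expand to linear order in the couplings, and then take the probe frequency $\omega$ large compared with the inverse size of the background. The correction to the scattering phase has the form $\omega\,\Delta t+O(\omega^0)$. As in Refs.~\cite{CEMZ,GJV}, the time delay is the coefficient $\Delta t$ at fixed impact parameter.

\subsection{EFT corrections to the black hole metric}

We take
\begin{equation}
ds^2=-N^2B\,dt^2+\frac{dr^2}{B}+r^2d\Omega_n^2\,,\qquad A=\phi(r)\,dt\,,\qquad \psi\equiv\frac{1-B}{r^2}\,.
\end{equation}
With $\mathcal E=\phi'/N$ one has $F^2=-2\mathcal E^2$, $\tr F^4=2\mathcal E^4$ and $\cH=-2n(n-1)\mathcal E^2\psi$. We eliminate $\phi$ at fixed charge $q$, normalised by $|\mathcal E|\to q/r^n$ at infinity, and define $z\equiv\kappa^2q^2/r^{2n}$. The reduced Lagrangian is
\begin{equation}
2\kappa^2L=nN\Big[r^{n+1}\big(\psi+2(n-1)(n-2)\lambda\psi^2\big)\Big]'-Nr^nz\,\big[1+4n(n-1)\beta\psi-2\eta z\big]\,.
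\end{equation}
At zeroth order $N=1$ and
\begin{equation}
B=1-\frac{2M}{r^{n-1}}+\frac{Q^2}{r^{2n-2}}\,,\qquad M\equiv\frac{\kappa^2m}{2}\,,\qquad Q^2\equiv\frac{\kappa^2q^2}{n(n-1)}\,.
\end{equation}
For $n=2$ the parameters $m$ and $q$ are those of Ref.~\cite{GJV}. Varying $\psi$ and $N$, and integrating at fixed $M$ and $Q$, gives the first-order corrections
\begin{align}
\delta N&=\frac{2(n-1)}{n}\,\beta z\,,\label{dN}\\
\frac{\delta B}{r^2}&=2(n-1)(n-2)\lambda\psi^2+4(n-1)\beta z\left[\frac{M}{n\,r^{n+1}}-\frac{Q^2}{(3n-1)r^{2n}}\right]-\frac{2\eta z^2}{n(3n-1)}\,.\label{dB}
\end{align}

\paragraph{Extremal mass--charge ratio.} The uncorrected extremal black hole has $M=Q=r_h^{n-1}$. Keeping the horizon degenerate requires $\delta M/M=\frac12\delta B(r_h)$, so
\begin{equation}
\frac MQ=1-\frac{(n-1)^2}{3n-1}\,\frac{\cW}{r_h^2}\,,\qquad
\cW\equiv n\eta-2(2n-1)\beta-\frac{(n-2)(3n-1)}{n-1}\,\lambda\,.\label{W}
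\end{equation}
This is the result of Refs.~\cite{KMP,CLR}. The black hole WGC is the inequality $\cW>0$.

\section{High-frequency waves in Einstein--Maxwell EFT}
\label{sec:waves}

The background in this section is any solution of the field equations, and $\Phi=(a_\mu,h_{\mu\nu})$ is a linear perturbation of $(A_\mu,g_{\mu\nu})$. We set $\kappa=1$. It is restored in the final formulas by multiplying the background field strength by $\kappa$.

\subsection{Photon--graviton conversion in GR}

We first recall geometric optics in the two-derivative theory~\cite{Gerlach,Dolan}. Let $f=da$ and $\bar h_{\mu\nu}=h_{\mu\nu}-\frac12g_{\mu\nu}h^\rho_\rho$, and impose $\nabla^\mu a_\mu=\nabla^\mu\bar h_{\mu\nu}=0$. Up to terms with no derivative on $\Phi$, the linearised equations are
\begin{equation}
\Box a_\nu=F^{\mu\rho}\nabla_\mu h_{\nu\rho}\,,\qquad
\Box\bar h_{\mu\nu}=-4F_{(\mu}{}^\rho f_{\nu)\rho}+g_{\mu\nu}F^{\rho\sigma}f_{\rho\sigma}\,.\label{lin}
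\end{equation}
We factor $\mathcal Ae^{i\omega S}$ out of $\Phi$, where $k_\mu=\partial_\mu S$ is null and $\nabla_\mu(\mathcal A^2k^\mu)=0$.\footnote{Near a caustic the scalar factor $\mathcal A$ needs the usual uniform approximation. This produces a phase that is common to all polarisations and independent of the couplings. The transport equations along the ray are unchanged.} The rays are null geodesics with affine parameter $s$, and a dot denotes $d/ds$.

Along a ray we choose parallel orthonormal vectors $e_i$, $i=1,\dots,n$, orthogonal to $k$. They span the \emph{screen}. An index $k$ or $i$ denotes contraction with $k$ or $e_i$. The background will enter only through
\begin{equation}
E_i\equiv F_{ki}\,,\qquad X_{ij}\equiv R_{kikj}\,,\qquad \tr X=E^2\,,\label{EX}
\end{equation}
where the last relation is the $kk$ component of Einstein's equation.

At leading order in $\omega$, the gauge conditions restrict the amplitudes to
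\begin{equation}
a_\mu=a_ie^i_\mu+\xi k_\mu\,,\qquad h_{\mu\nu}=2\tau_{ij}e^i_\mu e^j_\nu+k_{(\mu}\xi_{\nu)}\,,\qquad\tau_{ii}=0\,.\label{amp}
\end{equation}
We project Eq.~\eqref{lin} on the screen and take the traceless part of the second equation. The pure gauge amplitudes $\xi$ and $\xi_\mu$ drop out, and the terms of order $\omega$ give
\begin{equation}
\dot a_i=\tau_{ij}E_j\,,\qquad \dot\tau_{ij}=-E_{(i}a_{j)}+\frac1n\delta_{ij}\,E\cdot a\,.\label{conv}
\end{equation}
We write this as $\dot\Psi=G\Psi$ with $\Psi=(a_i,\tau_{ij})$. The norm $|\Psi|^2=a^2+\tr\tau^2$ is conserved, so $\Psi(s)=U(s)\Psi(0)$ with $U$ orthogonal. Since $U$ does not depend on $\omega$, it produces no time delay.

\subsection{EFT corrections with backreaction included}

Linearising the full equations about the corrected background gives $(\mathcal D_0+\mathcal D_1)\Phi=0$, with $\mathcal D_1$ linear in the couplings. In the basis \eqref{L2}, $\mathcal D_1$ contains at most two derivatives. Its leading action on a wave is therefore of order $\omega^2$, and it involves only the leading amplitudes \eqref{amp}. This is the reason for choosing this basis. With more derivatives, subleading amplitudes would contribute at the same order.

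Define $\cQ(\Psi)=\Psi\cdot\mathcal M\Psi$ by keeping the two-derivative terms in the quadratic Lagrangian $\frac12\Phi\,\mathcal D_1\Phi$ and replacing $\nabla_\mu\nabla_\nu\to-k_\mu k_\nu$. Second derivatives of $\Phi$ occur in the field equations only through $\nabla f$ and the linearised Riemann tensor. Hence $\xi$ and $\xi_\mu$ drop out again.

The first-order correction $\Phi_1$ obeys $\mathcal D_0\Phi_1=-\mathcal D_1\Phi_0$. We impose the same gauge conditions on it, so its leading amplitude $\Psi_1$ is also of the form \eqref{amp}. The screen projection of its equation is
\begin{equation}
2i\omega\,(\dot\Psi_1-G\Psi_1)=-2\omega^2\mathcal M\Psi\,.\label{transport}
\end{equation}
Integrating along the ray, the map from incoming to outgoing amplitudes is
\begin{equation}
U(+\infty)\,\big(1+i\omega\,\mathbb T\big)\,U(-\infty)^T\,,\qquad \mathbb T=\int ds\;U^T\mathcal MU\,.\label{T}
\end{equation}
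For a stationary background with $k_t=-1$, the eigenvalues of $\mathbb T$ are the EFT time delays.

\paragraph{A contraction rule.} Use a null frame with $k^+=1$ and $k_-=-1$. If a generalised delta is contracted with $k_\mu k^\nu$, one of its rows contains the index $-$ and the other contains $+$. The rows must be permutations of each other, so each contains both, and all other indices lie on the screen. For a tensor $P$ antisymmetric in its $p$ lower and its $p$ upper indices,
\begin{equation}
\delta^{\mu\,\mu_1\cdots\mu_p}_{\nu\,\nu_1\cdots\nu_p}\,k_\mu k^\nu P_{\mu_1\cdots\mu_p}{}^{\nu_1\cdots\nu_p}=-p^2\,\delta^{i_2\cdots i_p}_{j_2\cdots j_p}\,P_{k\,i_2\cdots i_p\;k\,j_2\cdots j_p}\,.\label{rule}
\end{equation}
In practice one sums over the ways of contracting $k$ with one lower and one upper background index, with an overall minus sign. We write $h_{ij}=2\tau_{ij}$. For symmetric $P_{ij}$, the remaining screen contractions are
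\begin{equation}
\delta^{il}_{jm}v_iw_jP_{lm}=(v\cdot w)\tr P-vPw\,,\qquad
\delta^{ilp}_{jmq}P_{ij}h_{lm}h_{pq}=2\tr(Ph^2)-\tr P\,\tr h^2\,.\label{screen}
\end{equation}
The two-derivative part of the perturbed curvature is
\begin{equation}
\delta R_{\mu\nu}{}^{\rho\sigma}\to2\,k_{[\mu}k^{[\rho}h_{\nu]}^{\sigma]}\,.\label{dR}
\end{equation}
There are four contributions to $\cQ$.

\medskip
$\bullet$ \textbf{The corrected background.} The Einstein--Maxwell kinetic terms give $-\frac12k^2|\Psi|^2$, plus terms quadratic in $k\cdot a$, $k^\mu h_{\mu\nu}$ and $h^\mu_\mu$. These three quantities and $k^2$ all vanish. A correction $\delta g$ to the background metric therefore acts only through $k^2$, and gives $\frac12\delta g_{kk}|\Psi|^2$. The correction to the background field strength does not affect two-derivative terms.

\medskip
$\bullet$ \textbf{The $F^4$ operators.} With $f=k\wedge a$ one finds
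\begin{equation}
(F^2)^2\to16(E\cdot a)^2\,,\qquad \tr F^4\to4E^2a^2+4(E\cdot a)^2\,.\label{QF4}
\end{equation}

$\bullet$ \textbf{The Gauss--Bonnet term.} Its first variation is $\frac18\delta_5\,R_{\mu_1\mu_2}{}^{\nu_1\nu_2}R_{\mu_3\mu_4}{}^{\nu_3\nu_4}h_{\mu_5}^{\nu_5}$. We vary again using Eq.~\eqref{dR}, divide by two and apply Eq.~\eqref{rule}:
\begin{equation}
\cG\to-\delta^{ilp}_{jmq}X_{ij}h_{lm}h_{pq}=\tr X\,\tr h^2-2\tr(Xh^2)\,.\label{QGB}
\end{equation}

$\bullet$ \textbf{The Horndeski term.} After an integration by parts and the Bianchi identity, its variation with respect to the gauge field is
\begin{equation}
-\delta_4\;a_{\mu_2}\nabla_{\mu_1}F^{\nu_1\nu_2}R_{\mu_3\mu_4}{}^{\nu_3\nu_4}\,.
\end{equation}
Varying $F$ and dividing by two gives the photon term. Varying the curvature gives the mixed term. They are
\begin{equation}
\cH\big|_{aa}\to4\,aXa-4a^2\tr X\,,\qquad \cH\big|_{ah}\to-4\,\dot Eha\,.\label{QHa}
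\end{equation}

For the metric variation we use the fact that, when contracted with $\delta_4$,
\[
\delta R_{\mu_3\mu_4}{}^{\nu_3\nu_4}=-2\nabla_{\mu_3}\nabla^{\nu_3}h_{\mu_4}^{\nu_4}-R_{\mu_3\mu_4}{}^{\nu_3\rho}h_\rho^{\nu_4}\,.
\]
We integrate the first term by parts twice. Because $dF=0$, the only second derivative of $F$ that remains is the commutator $[\nabla^{\nu_3},\nabla_{\mu_3}]F^{\nu_1\nu_2}$. Contracted with $\delta_4$, it equals $F^{\rho\nu_2}R_{\rho\mu_3}{}^{\nu_1\nu_3}$. The first variation is thus
\begin{align}
&\tfrac12h^\rho_\rho\,\cH-\tfrac12\delta_4\,\nabla^{\nu_3}F_{\mu_1\mu_2}\nabla_{\mu_3}F^{\nu_1\nu_2}h_{\mu_4}^{\nu_4}\label{dgH}\\
&-\tfrac14\delta_4\,F_{\mu_1\mu_2}\Big[2h^{\nu_1}_\rho F^{\rho\nu_2}R_{\mu_3\mu_4}{}^{\nu_3\nu_4}+F^{\nu_1\nu_2}R_{\mu_3\mu_4}{}^{\nu_3\rho}h^{\nu_4}_\rho+2F^{\rho\nu_2}R_{\rho\mu_3}{}^{\nu_1\nu_3}h^{\nu_4}_{\mu_4}\Big]\,.\nonumber
\end{align}
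The first line does not contribute to $\cQ$, since $h$ is traceless and $\nabla F$ contains only one derivative of the metric. In the second line we replace the curvature by Eq.~\eqref{dR}. Including the prefactor, the first term gives $-2|hE|^2$ and the second gives $E^2\tr h^2-|hE|^2$.

In the third term the curvature becomes $k^{\nu_1}(k_\rho h_{\mu_3}^{\nu_3}-k_{\mu_3}h_\rho^{\nu_3})$. In its first piece the indices $\nu_2,\nu_3,\nu_4$ are forced onto the screen, which gives $-\delta^{ilp}_{jmq}E_iE_jh_{lm}h_{pq}=E^2\tr h^2-2|hE|^2$. Its second piece gives $-|hE|^2$ by Eq.~\eqref{rule}. Adding everything and dividing by two,
\begin{equation}
\cH\big|_{hh}\to E^2\tr h^2-3|hE|^2\,.\label{QHh}
\end{equation}

\paragraph{A cross-check by dimensional reduction.} On the metric $\hat g=g+(dy+A)^2$, the Gauss--Bonnet term reduces to $\cG-\frac12\cH+\frac3{16}[(F^2)^2-2\tr F^4]$, up to a total derivative~\cite{KK}. For this metric,
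\[
\hat X_{ij}=X_{ij}-\tfrac34E_iE_j\,,\qquad \hat X_{iy}=-\tfrac12\dot E_i\,,\qquad \hat X_{yy}=\tfrac14E^2\,,\qquad \hat h_{ij}=h_{ij}\,,\qquad\hat h_{iy}=a_i\,.
\]
Inserting these in Eq.~\eqref{QGB} reproduces the corresponding combination of Eqs.~\eqref{QF4}, \eqref{QGB}, \eqref{QHa} and \eqref{QHh}, term by term.

\paragraph{The time delay matrix.} The only term that mixes photons and gravitons is $-8\beta\,\dot E\tau a$. If the amplitudes were constant, it would integrate to zero. They are not, and Eq.~\eqref{conv} gives
\begin{equation}
\dot E\tau a=\frac{d}{ds}(E\tau a)-|\tau E|^2+\frac12E^2a^2+\frac{n-2}{2n}(E\cdot a)^2\,.\label{ibp}
\end{equation}
The total derivative drops out whenever the background field vanishes at both ends of the ray. Collecting all contributions and using $\tr X=E^2$, we obtain our main formula:
\begin{equation}
\boxed{\;\Psi(0)\cdot\mathbb T\,\Psi(0)=\int ds\,\Big[\tfrac12\delta g_{kk}|\Psi|^2+\cQ_\ph(a)+\cQ_\gr(\tau)\Big]\;}\label{master}
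\end{equation}
where $a(s)$ and $\tau(s)$ solve Eq.~\eqref{conv}, and
\begin{align}
\cQ_\ph&=4\beta\,aXa+4(\eta_2-2\beta)E^2a^2+4\Big(\eta-\eta_2-\frac{n-2}{n}\beta\Big)(E\cdot a)^2\,,\label{Qph}\\
\cQ_\gr&=-8\lambda\tr(X\tau^2)+4(\lambda+\beta)E^2\tr\tau^2-4\beta|\tau E|^2\,.\label{Qgr}
\end{align}
Since $\mathbb T$ is real and symmetric, this quadratic form determines it. We have made no expansion in the strength of the background.

\paragraph{Four dimensions.} For $n=2$ one has $(\tau^2)_{ij}=\frac12\delta_{ij}\tr\tau^2$ and $X_{ij}=W_{kikj}+\frac12E^2\delta_{ij}$, where $W$ is the Weyl tensor. The coupling $\lambda$ drops out. With $\tilde E_i=\epsilon_{ij}E_j$, the integrand of Eq.~\eqref{master} becomes
\begin{equation}
\big(\tfrac12\delta g_{kk}+2\beta E^2\big)|\Psi|^2+4\beta\,W_{kikj}a_ia_j+4(\eta-2\beta)(E\cdot a)^2+4(\eta_2-2\beta)(\tilde E\cdot a)^2\,.\label{Q4}
\end{equation}

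This has a simple meaning in the basis $\alpha_1(F^2)^2+\alpha_2(F\tilde F)^2+\alpha_3W^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}$. There Eq.~\eqref{map} gives $\beta=\alpha_3$, $\eta-2\beta=4\alpha_1$ and $\eta_2-2\beta=4\alpha_2$. The Weyl operator equals $\cH+2R^{\mu\nu}F_{\mu\rho}F_\nu{}^\rho-\frac23RF^2$, so the metric of that basis is $g_{\mu\nu}+4\beta F_{\mu\rho}F_\nu{}^\rho$, up to a multiple of $g_{\mu\nu}$.

The first term in Eq.~\eqref{Q4} is therefore the geometric delay in the corrected metric of the Weyl basis. The other three are exactly what a test photon would experience. In this basis the probe backreaction adds no term to the integrand, and acts only through the two-derivative conversion $U$. This proves the conjecture of Ref.~\cite{GJV} and extends it from shockwaves to general backgrounds.

\section{Time delays on charged backgrounds}
\label{sec:delays}

\subsection{Time delays from black holes of finite mass and charge}

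We restore $\kappa$. Consider a ray of the RN metric with impact parameter $b$, which comes from infinity, turns at $s=0$ and escapes. It obeys $\dot t=1/B$ and $\dot r^2=1-b^2B/r^2$. The geometric term in Eq.~\eqref{master} is
\begin{equation}
\nu_0\equiv\tfrac12\delta g_{kk}=-\frac{\delta N}{B}-\frac{\delta B}{2B^2}\,(1+\dot r^2)\,.\label{nu0}
\end{equation}

Let $e_1$ lie in the orbital plane and let $e_A$, $A=2,\dots,n$, be normal to it. By symmetry $E$ points along $e_1$ and $X$ is diagonal. The warped-product curvature gives $X_{AB}=(b^2/r^2)(\psi+B'/2r)\,\delta_{AB}$, and the trace condition in Eq.~\eqref{EX} then fixes $X_{11}$:
\begin{equation}
\kappa^2E^2=\frac{b^2}{r^2}\,z\,,\qquad X_{AB}=\frac{b^2}{r^2}\,\chi\,\delta_{AB}\,,\qquad X_{11}=\frac{b^2}{r^2}\big[z-(n-1)\chi\big]\,,
\end{equation}
where
\begin{equation}
\chi\equiv\frac{(n+1)M}{r^{n+1}}-\frac{z}{n-1}\,.
\end{equation}

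The $O(n-1)$ symmetry of the ray splits the polarisations into three sectors that do not mix. We list the unit-norm polarisations in each.
\begin{itemize}
\item The scalar sector $S$ contains the photon $a_1=1$ and the graviton with $\tau_{11}=\sqrt{(n-1)/n}$ and $\tau_{AB}=-\delta_{AB}\,\tau_{11}/(n-1)$.
\item The vector sector $V$ contains, for each $A$, the photon $a_A=1$ and the graviton $\tau_{1A}=1/\sqrt2$.
\item The tensor sector $T$ contains the gravitons with traceless $\tau_{AB}$. It exists only for $D\ge5$.
\end{itemize}
On these polarisations, Eqs.~\eqref{Qph} and \eqref{Qgr} take the values $(b^2/r^2)\,\nu$, with
\begin{align}
\nu^S_\ph&=-4(n-1)\beta\chi+4\Big(\eta-\frac{2(n-1)}{n}\beta\Big)z\,, &
\nu^S_\gr&=8(n-2)\lambda\chi+\frac4n\big[\beta-(n-2)\lambda\big]z\,,\nonumber\\
\nu^V_\ph&=4\beta\chi+4(\eta_2-2\beta)z\,, &
\nu^V_\gr&=4(n-2)\lambda\chi+2\beta z\,,\label{nus}\\
&&\nu^T_\gr&=-8\lambda\chi+4(\lambda+\beta)z\,.\nonumber
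\end{align}

The conversion \eqref{conv} leaves the tensor sector untouched. In the sectors $J=S,V$ it rotates the photon into the graviton by the angle
\begin{equation}
\theta_J(s)=\zeta_J\int_0^sds'\,\frac{\kappa qb}{r^{n+1}}\,,\qquad \zeta_S=\sqrt{\frac{n-1}{n}}\,,\qquad\zeta_V=\frac1{\sqrt2}\,.
\end{equation}
The off-diagonal element of $\mathbb T$ is proportional to $\int ds\,r^{-2}(\nu^J_\ph-\nu^J_\gr)\sin2\theta_J$. It vanishes because $r$ is even in $s$ and $\theta_J$ is odd. The eigenmodes are thus the waves that are a pure photon or a pure graviton \emph{at closest approach}. Their EFT delays are
\begin{equation}
\boxed{\;\begin{aligned}
\Delta t^J_\ph&=\int ds\,\Big[\nu_0+\frac{b^2}{r^2}\big(\nu^J_\ph\cos^2\theta_J+\nu^J_\gr\sin^2\theta_J\big)\Big]\,,\\
\Delta t^J_\gr&=\int ds\,\Big[\nu_0+\frac{b^2}{r^2}\big(\nu^J_\ph\sin^2\theta_J+\nu^J_\gr\cos^2\theta_J\big)\Big]\,,\\
\Delta t^T_\gr&=\int ds\,\Big[\nu_0+\frac{b^2}{r^2}\,\nu^T_\gr\Big]\,.
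\end{aligned}\;}\label{eigen}
\end{equation}
These integrals are exact in $M$ and $Q$, and they remain valid for strongly deflected rays. For a ray passing close to a highly charged black hole, $\theta_J$ is of order one. A test-field calculation then misses terms of the same size as those it keeps, even for the $F^4$ couplings.

\paragraph{An example.} For $D=4$ the two gravitons have the same local coefficient, $\nu^S_\gr=\nu^V_\gr$, but conversion splits their delays. To lowest order the ray is straight and $\theta_J=Qs/(br)$. At second order in $(M,Q^2)$, Eq.~\eqref{eigen} gives
\begin{equation}
\Delta t^S_\gr-\Delta t^V_\gr=\int ds\,\frac{Q^2s^2}{r^4}\big(\nu^S_\ph-\nu^V_\ph\big)=-\frac{32\beta MQ^2}{5b^4}+\frac{\pi(\eta-\eta_2+3\beta)Q^4}{2b^5}\,.
\end{equation}

\subsection{Time delays from charged shockwaves}

A boost does not change the scattering phase, so the delay on a boosted source follows from the rest-frame result, as in Ref.~\cite{CremoniniMoezzi}. For a Lorentz factor $\gamma$, the incoming wave $e^{-i\omega(t+x)}$ depends on the light-cone coordinate $v=(\gamma+\sqrt{\gamma^2-1})(t+x)$. The EFT contribution to the shift in $v$ is then $(\gamma+\sqrt{\gamma^2-1})\,\Delta t$. Equation~\eqref{eigen} thus gives the answer at any boost, without rescaling the mass or the charge.

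The shockwave is the limit $\gamma\to\infty$ with $m_0=\gamma m$, $q_0^2=\gamma q^2$ and $\rho=b$ fixed~\cite{LoustoSanchez,GJV}. Only terms linear in $M$ and $Q^2$ survive in $2\gamma\,\Delta t$. Every $\nu$ is already at least linear in these parameters, so we may take a straight ray and set $\theta_J=0$. We may also drop $\delta B$, which is quadratic.

It would be wrong to set $U=1$ already in Eq.~\eqref{T}. The mixing term and the conversion angle are each of order $q$, so their product survives the limit. Equation~\eqref{ibp} has taken this product into account.

The integrals that we need are
\begin{equation}
I_p\equiv\int\frac{ds}{(s^2+\rho^2)^{p/2}}=\frac{\sqrt\pi\,\Gamma(\frac{p-1}2)}{\Gamma(\frac p2)\,\rho^{p-1}}\,,\qquad \rho^2I_{p+2}=\frac{p-1}{p}I_p\,,
\end{equation}
with $I_1=-2\log\rho$ up to the usual infrared constant. Treating $B-1$ as a perturbation of flat space in Eq.~\eqref{nu0} gives the universal two-derivative delay,
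\begin{equation}
\Delta v^{(0)}=\frac{n}{n-1}\kappa^2m_0I_{n-1}-\frac{2n-1}{2n(n-1)^2}\kappa^2q_0^2I_{2n-2}\,.
\end{equation}
For the EFT terms we define
\begin{equation}
Y\equiv n\,\kappa^2m_0\,I_{n+1}\,,\qquad Z\equiv\frac{2n-1}{n}\,\kappa^2q_0^2\,I_{2n}\,.
\end{equation}
The operation $2\gamma\int ds\,\rho^2/r^2$ sends $z\to Z$ and $\chi\to Y-Z/(n-1)$. From Eq.~\eqref{dN}, the correction to the shockwave profile is $2\gamma\int ds\,\nu_0=-\frac{4(n-1)}{2n-1}\beta Z$. The complete delays are therefore
\begin{equation}
\begin{aligned}
\Delta v^S_\ph&=\Delta v^{(0)}-4(n-1)\beta Y+4Z\Big[\eta-\frac{3n^2-6n+2}{n(2n-1)}\beta\Big]\,,\\
\Delta v^V_\ph&=\Delta v^{(0)}+4\beta Y+4Z\Big[\eta_2-\frac{5n^2-6n+2}{(n-1)(2n-1)}\beta\Big]\,,\\
\Delta v^S_\gr&=\Delta v^{(0)}+8(n-2)\lambda Y-4Z\Big[\frac{(n-2)(3n-1)}{n(n-1)}\lambda+\frac{n^2-3n+1}{n(2n-1)}\beta\Big]\,,\\
\Delta v^V_\gr&=\Delta v^{(0)}+4(n-2)\lambda Y-4Z\Big[\frac{n-2}{n-1}\lambda-\frac{\beta}{2(2n-1)}\Big]\,,\\
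\Delta v^T_\gr&=\Delta v^{(0)}-8\lambda Y+4Z\Big[\frac{n+1}{n-1}\lambda+\frac{n}{2n-1}\beta\Big]\,.
\end{aligned}\label{shockD}
\end{equation}
The terms proportional to $Y$ are the neutral-shockwave effects studied in Ref.~\cite{CEMZ}.

\paragraph{Four dimensions.} Here $Y=4\kappa^2m_0/\rho^2$ and $Z=3\pi\kappa^2q_0^2/(4\rho^3)$. The scalar and vector photons are the radial and tangential polarisations. Using Eq.~\eqref{map} we find
\begin{equation}
\boxed{\;\begin{aligned}
\Delta v_\rho&=\Delta v^{(0)}-\frac{16c_6\kappa^2m_0}{\rho^2}+\frac{\pi q_0^2}{\rho^3}\Big[12c_7+\kappa^2(3c_5+11c_6)+3\kappa^4(c_2+4c_3)\Big],\\
\Delta v_\varphi&=\Delta v^{(0)}+\frac{16c_6\kappa^2m_0}{\rho^2}+\frac{\pi q_0^2}{\rho^3}\Big[12\tilde c_7+\kappa^2(3c_5+2c_6)+3\kappa^4(c_2+4c_3)\Big],
\end{aligned}\;}\label{shock4}
\end{equation}
with $\Delta v^{(0)}=-4\kappa^2m_0\log\rho-3\pi\kappa^2q_0^2/(4\rho)$. Both gravitons have $\Delta v=\Delta v^{(0)}+\pi\kappa^2q_0^2c_6/(2\rho^3)$. This last term is the classical counterpart of the one-loop graviton phase of Ref.~\cite{AHBDT}; we have not compared normalisations.

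Without the probe backreaction, and for $c_2=c_3=0$, Ref.~\cite{GJV} found $12c_7+\kappa^2(\frac32c_5+8c_6)$ and $12\tilde c_7+\kappa^2(\frac32c_5-c_6)$ for the two square brackets. Subtracting these from Eq.~\eqref{shock4} isolates the backreaction:
\begin{equation}
\Delta v^{\rm back}_\rho=\Delta v^{\rm back}_\varphi=\frac{3\pi\kappa^2q_0^2}{2\rho^3}\,(c_5+2c_6)\,.
\end{equation}
The $c_5$ term agrees with the one obtained there by a different method. The $c_6$ term is the missing contribution. The sum vanishes for the Weyl combination $c_5=-2c_6$, as Eq.~\eqref{Q4} requires.

\paragraph{Five dimensions.} Here $Y=3\pi\kappa^2m_0/(2\rho^3)$ and $Z=5\pi\kappa^2q_0^2/(8\rho^5)$. Our $q_0^2$ is twelve times that of Ref.~\cite{CMMR}, and with this conversion the terms $4\eta Z$ and $4\eta_2Z$ reproduce its delays without gravity.

The photon delays depend on $c_3$, as anticipated in Ref.~\cite{GJV}. However, Eq.~\eqref{shockD} shows that they do so only through $\eta$ and $\eta_2$. The Gauss--Bonnet coupling itself is invisible to photons in the shockwave limit, in every dimension. For $D\ge5$, these photon delays alone cannot determine the sign of $\cW$.

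\subsection{The extremal throat and the Weak Gravity Conjecture}

The near-horizon limit of the extremal black hole is $AdS_2\times S^n$, with radii $L$ and $r_h$. A wave with angular momentum $\ell\gg1$ circles the sphere with momentum $k_\perp\simeq\ell/r_h$. Equation~\eqref{nus} applies with $b/r$ replaced by $k_\perp$, and with the constants $\chi=1/r_h^2$ and $z=n(n-1)/r_h^2$.

In the scalar and vector sectors, $G$ is now a constant rotation generator. Its eigenvectors are the equal mixtures $(1,\pm i)/\sqrt2$ of photon and graviton. For these modes the total derivative in Eq.~\eqref{ibp} vanishes, and first-order perturbation theory selects the average $\bar\nu_J=\frac12(\nu^J_\ph+\nu^J_\gr)$. With $\bar\nu_T=\nu^T_\gr$ we have
\begin{align}
r_h^2\,\bar\nu_S&=2n(n-1)\eta-4(n-1)^2\beta-2(n-2)(n-3)\lambda\,,\nonumber\\
r_h^2\,\bar\nu_V&=2n(n-1)\eta_2-(3n^2-3n-2)\beta+2(n-2)\lambda\,,\label{nubar}\\
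r_h^2\,\bar\nu_T&=4n(n-1)\beta+4(n+1)(n-2)\lambda\,.\nonumber
\end{align}
This treatment requires the EFT terms to be small compared with $G$. It holds for $1\ll\ell\ll r_h^2/c$, where $c$ is the largest of $|\lambda|,|\beta|,|\eta|,|\eta_2|$.

In the corrected metric the dispersion relation is $k^2=2\bar\nu_Jk_\perp^2$, up to terms linear in $k_\perp$. The wave is a particle of mass $(1-\bar\nu_J)k_\perp+O(\ell^0)$ in $AdS_2$. In its $AdS_2$ rest frame it moves around the sphere with group velocity
\begin{equation}
v_J=1-\bar\nu_J\,.
\end{equation}
A single $v_J$ depends on the choice of metric. A field redefinition can only rescale $L$ and $r_h$, which rescales all the $v_J$ equally, so their ratios are physical. The importance of comparing speeds in this way was stressed in Ref.~\cite{deRhamTolley}.

Subtracting the last line of Eq.~\eqref{nubar} from the first gives
\begin{equation}
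r_h^2(\bar\nu_S-\bar\nu_T)=2n(n-1)\eta-4(n-1)(2n-1)\beta-2(n-2)(3n-1)\lambda=2(n-1)\,\cW\,.
\end{equation}
Comparing with Eq.~\eqref{W}, we conclude that for every $D\ge5$
\begin{equation}
\boxed{\;\left.\frac MQ\right|_{\rm ext}-1=\frac{D-3}{2(3D-7)}\left(\frac{v_S}{v_T}-1\right).\;}\label{WGCspeed}
\end{equation}
Thus $\cW>0$ if and only if the scalar wave is slower than the tensor graviton. No hierarchy between the $F^4$ and curvature couplings is assumed. When the $F^4$ couplings dominate, the condition reduces to the flat-space subluminality bound $\eta>0$~\cite{Adams,CMMR}. Equation~\eqref{WGCspeed} is an identity within the EFT. It is not a proof of the WGC, because we have not derived $v_S<v_T$ from a property of the ultraviolet completion.

\paragraph{A cross-check against near-horizon exponents.} A heavy field in $AdS_2$ has a scaling exponent equal to $L$ times its mass. At zeroth order $r_h/L=n-1$, so the exponents at large $\ell$ are
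\begin{equation}
\frac{\ell}{n-1}\,(1-\sigma_J)\,,\qquad \sigma_J=\delta\log(r_h/L)+\bar\nu_J\,.
\end{equation}
To find the first term of $\sigma_J$, set the uncorrected $r_h$ to one. The extremal metric function is $B=(1-r^{1-n})^2+\epsilon(r)$, with $\epsilon=\delta B(r)-\delta B(1)\,r^{1-n}$. The horizon moves by $-\epsilon'(1)/[2(n-1)^2]$, and $L^{-2}=B''/2$ there. Hence
\begin{equation}
\delta\log\frac{r_h}{L}=\frac{\epsilon''(1)+(3n-2)\epsilon'(1)}{4(n-1)^2}=-n^2\eta+2n\beta-\frac{(n-2)(n^2+n-4)}{n-1}\lambda\,.
\end{equation}
In the last step we used that a power $r^{-p}$ in Eq.~\eqref{dB} contributes $(p-n+1)(p-2n+2)$ to the numerator. Adding Eq.~\eqref{nubar} and restoring $r_h$,
\begin{equation}
\sigma_S=(D-4)\,\frac{\cW}{r_h^2}\,,\qquad \sigma_T=-(D-2)\,\frac{\cW}{r_h^2}\,.\label{sigma}
\end{equation}

The scalar exponents have been computed by solving the static perturbation equations at finite $\ell$. \emph{Horowitz et al.}~\cite{HKRS} found a correction that is proportional to the WGC combination and vanishes for $D=4$, and Eq.~\eqref{sigma} has both properties. For $D=5$ with only $\eta_1$ nonzero, Eq.~(1.4) of Ref.~\cite{CdRT} gives the exponent
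\begin{equation}
\frac\ell2-1-\frac{\eta_1}{r_h^2}\,\frac{6\ell(\ell+2)}{\ell-1}\;\simeq\;\frac\ell2\Big(1-\frac{12\eta_1}{r_h^2}\Big)\,.
\end{equation}
This matches our $\sigma_S$, since $\cW=12\eta_1$ in that theory. Ignoring conversion would have given the coefficient $60$ for the photon and $-36$ for the graviton, in place of $12$. These comparisons test the relative weight of the couplings in the scalar sector and the overall normalisation.

Finally, $\sigma_S$ and $\sigma_T$ have opposite signs for $D\ge5$. Requiring that no mode be advanced relative to the \emph{uncorrected} throat would force $\cW=0$. It would exclude even the positive $(F^2)^2$ term obtained by integrating out a massive scalar. Once the correction to the background is included, the sign of the total EFT delay of a single mode is therefore not, by itself, a test of causality.

\section{Conclusion and Outlook}
\label{sec:concl}

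We have obtained the time delay of photons and gravitons in Einstein--Maxwell EFT, for all parity-even four-derivative operators and every $D\ge4$. In a basis with second-order field equations, the coupled perturbation problem reduces to a transport equation along a null geodesic. On RN backgrounds this equation can be solved to all orders in the mass and charge. The shockwave limit completes the four-dimensional photon delay of Ref.~\cite{GJV}, proves that the probe backreaction vanishes for the Weyl coupling, and gives the delays of all polarisations in higher dimensions. In the extremal throat, the same formula expresses the WGC for $D\ge5$ as an ordering of two propagation speeds.

Our results are classical, linear in the Wilson coefficients, and of leading order in the frequency. Equation~\eqref{master} also applies to rotating and dyonic backgrounds, where the additional input is the corrected metric. Five-dimensional supergravity would require the Chern--Simons terms, which modify the conversion equation and add new couplings.

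The main open question is whether $v_S<v_T$ follows from causality of the ultraviolet completion, exactly or up to terms too small to resolve within the EFT. By Eq.~\eqref{WGCspeed}, any such bound on $v_S/v_T$ is a bound on violations of the black hole WGC in $D\ge5$. Four dimensions have no tensor mode and would need a different argument.

\begin{thebibliography}{99}
\small
\bibitem{Adams} A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis and R.~Rattazzi, \emph{Causality, analyticity and an IR obstruction to UV completion}, hep-th/0602178.
\bibitem{CEMZ} X.~O.~Camanho, J.~D.~Edelstein, J.~Maldacena and A.~Zhiboedov, \emph{Causality constraints on corrections to the graviton three-point coupling}, arXiv:1407.5597.
\bibitem{PapalloReall} G.~Papallo and H.~S.~Reall, \emph{Graviton time delay and a speed limit for small black holes in Einstein-Gauss-Bonnet theory}, arXiv:1508.05303.
\bibitem{deRhamTolley} C.~de Rham and A.~J.~Tolley, \emph{Causality in curved spacetimes: the speed of light and gravity}, arXiv:2007.01847.
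\bibitem{CdRMT} C.~Y.-R.~Chen, C.~de Rham, A.~Margalit and A.~J.~Tolley, \emph{A cautionary case of casual causality}, arXiv:2112.05031.
\bibitem{Bucciotti} B.~Bucciotti, P.~Creminelli, A.~Longo, W.~P.~McBlain and E.~Trincherini, \emph{On the asymptotic causal structure in gravitational EFTs}, arXiv:2605.00089.
\bibitem{AMNV} N.~Arkani-Hamed, L.~Motl, A.~Nicolis and C.~Vafa, \emph{The string landscape, black holes and gravity as the weakest force}, hep-th/0601001.
\bibitem{KMP} Y.~Kats, L.~Motl and M.~Padi, \emph{Higher-order corrections to mass-charge relation of extremal black holes}, hep-th/0606100.
\bibitem{CMT} S.~Cremonini, B.~McPeak and Y.~Tang, \emph{Electric shocks: bounding Einstein-Maxwell theory with time delays on boosted RN backgrounds}, arXiv:2312.17328.
\bibitem{CMMR} S.~Cremonini, B.~McPeak, M.~Moezzi and M.~Rajaguru, \emph{Causality bounds from charged shockwaves in 5d}, arXiv:2412.06891.
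\bibitem{LoustoSanchez} C.~O.~Lousto and N.~S\'anchez, \emph{The curved shock wave space-time of ultrarelativistic charged particles and their scattering}, Int.\ J.\ Mod.\ Phys.\ A {\bf5} (1990) 915.
\bibitem{GJV} C.~Grojean, M.~Jiang and P.~N.~H.~Vuong, \emph{Shockwaves and time delays in Einstein-Maxwell effective field theory}, JHEP {\bf05} (2026) 253, arXiv:2512.15927.
\bibitem{CremoniniMoezzi} S.~Cremonini and M.~Moezzi, \emph{Time delays, causality and self-duality in nonlinear electrodynamics}, arXiv:2612.45438.
\bibitem{AHBDT} M.~Accettulli Huber, A.~Brandhuber, S.~De Angelis and G.~Travaglini, \emph{Eikonal phase matrix, deflection angle and time delay in effective field theories of gravity}, arXiv:2006.02375.
\bibitem{BoyceSantos} W.~L.~Boyce and J.~E.~Santos, \emph{EFT corrections to charged black hole quasinormal modes}, arXiv:2506.10074.
\bibitem{Stashko} O.~S.~Stashko, R.~A.~Konoplya and M.~P.~Hertzberg, \emph{Perturbations of charged black holes with higher-order interactions}, arXiv:2609.09419.
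\bibitem{Horndeski} G.~W.~Horndeski, \emph{Conservation of charge and the Einstein-Maxwell field equations}, J.\ Math.\ Phys.\ {\bf17} (1976) 1980.
\bibitem{RTW} H.~S.~Reall, N.~Tanahashi and B.~Way, \emph{Causality and hyperbolicity of Lovelock theories}, arXiv:1406.3379.
\bibitem{DaviesReall} I.~Davies and H.~S.~Reall, \emph{Well-posed formulation of Einstein-Maxwell effective field theory}, arXiv:2112.05603.
\bibitem{Gertsenshtein} M.~E.~Gertsenshtein, \emph{Wave resonance of light and gravitational waves}, Sov.\ Phys.\ JETP {\bf14} (1962) 84.
\bibitem{Gerlach} U.~H.~Gerlach, \emph{Beat frequency oscillations near charged black holes and other electrovacuum geometries}, Phys.\ Rev.\ Lett.\ {\bf32} (1974) 1023.
\bibitem{Dolan} M.~Ould El Hadj and S.~R.~Dolan, \emph{Conversion of electromagnetic and gravitational waves by a charged black hole}, arXiv:2106.09731.
\bibitem{CLR} C.~Cheung, J.~Liu and G.~N.~Remmen, \emph{Proof of the weak gravity conjecture from black hole entropy}, arXiv:1801.08546.
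\bibitem{KK} H.~A.~Buchdahl, J.\ Phys.\ A {\bf12} (1979) 1037; F.~M\"uller-Hoissen, Phys.\ Lett.\ B {\bf201} (1988) 325.
\bibitem{HKRS} G.~T.~Horowitz, M.~Kolanowski, G.~N.~Remmen and J.~E.~Santos, \emph{Extremal Kerr black holes as amplifiers of new physics}, arXiv:2303.07358.
\bibitem{CdRT} C.~Y.-R.~Chen, C.~de Rham and A.~J.~Tolley, \emph{Deformations of extremal black holes and the UV}, arXiv:2408.05549.
\end{thebibliography}

\end{document}
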